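\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Bethe Equations with Exponentially Many Roots.\\
Spectra of the $su(1,1)$ Gaudin Magnet and XXX Chain in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the joint spectrum of the integrals of motion of the $su(1,1)$ Gaudin magnet and of the homogeneous $su(1,1)$ XXX chain. We prove that the eigenvalues with any prescribed quantum numbers can be computed deterministically in time polynomial in the number of sites, the number of digits and the \emph{logarithm} of the number of Bethe roots. The result covers all orthogonal separable coordinates on spheres of any dimension.

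\smallskip
\noindent\emph{Mathematics Subject Classification:} 82B23; 81R12; 33E10; 68Q25
\end{abstract}

Komarov's memoir of Vadim Kuznetsov \cite{Kom} contains no theorem, but it records a problem. Komarov proposed to search the quantum inverse scattering method for efficient algorithms that give the spectrum of the integrals of motion, and Kuznetsov did not take this up. We solve the problem for two noncompact models, one with a linear and one with a quadratic $R$-matrix algebra.

The first model is the \emph{Gaudin magnet}, through which Kuznetsov described separation of variables on spheres \cite{Kuz}. It has sites $z_0<\dots<z_n$ carrying $su(1,1)$ modules of lowest weights $\gamma_k/2>0$, and integrals
\[
H_k=\sum_{l\ne k}\frac{2K_k^0K_l^0-K_k^+K_l^--K_k^-K_l^+}{z_k-z_l}.
\]
On lowest weight vectors of level $M\ge1$ their eigenvalues are
\begin{equation}\label{eig}
\sum_{l\ne k}\frac{\gamma_k\gamma_l}{2(z_k-z_l)}+\sum_{a=1}^M\frac{\gamma_k}{z_k-t_a},
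\end{equation}
where the roots $t_1<\dots<t_M$ satisfy
\begin{equation}\label{BG}
\sum_{k}\frac{\gamma_k}{t_a-z_k}+\sum_{b\ne a}\frac2{t_a-t_b}=0 .
\end{equation}
For any quantum numbers $m_1,\dots,m_n\ge0$ with sum $M$, exactly one solution has $m_j$ roots in each interval $(z_{j-1},z_j)$, and these solutions give the whole spectrum \cite{Sti,Ili}.

The second model is the periodic \emph{XXX chain} with $N\ge2$ sites of lowest weight $s>0$. Its Bethe equations are
\begin{equation}\label{BX}
Z(t_a)=\pi I_a,\qquad Z(u)=N\arctan\frac us+\sum_{b=1}^M\arctan(u-t_b).
\end{equation}
Consider the $M+N$ numbers running from $-\frac{M+N-1}2$ to $\frac{M+N-1}2$ in unit steps. A state is specified by removing $N$ of them, the \emph{holes}, which must include the first and the last. The others are $I_1<\dots<I_M$. The energy is $\sum_a2s/(t_a^2+s^2)$. With $Q(u)=\prod_a(u-t_a)$, the eigenvalue $T$ of the transfer matrix is given by Baxter's equation
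\begin{equation}\label{TQ}
T(u)Q(u)=(u+is)^NQ(u+i)+(u-is)^NQ(u-i).
\end{equation}

Let $L$ be the length of the input. The number of sites and the required number $\ell$ of binary digits are counted in unary, and everything else in binary. Thus $M$ may be exponentially large in $L$.

\begin{theorem}\label{T1}
Given rational $z_k,\gamma_k$ and integers $m_j,\ell$, a deterministic algorithm computes all the eigenvalues \eqref{eig} within $2^{-\ell}$ in time polynomial in $L$. It also returns a partition of $\{1,\dots,M\}$ into intervals, and on each interval a polynomial with rational coefficients whose value at every $a$ is within $2^{-\ell}$ of $t_a$.
\end{theorem}

\begin{theorem}\label{T2}
Fix a rational $s>0$. Given $N,M,\ell$ and the holes, a deterministic algorithm computes the energy and all coefficients of $T$ within $2^{-\ell}$ in time polynomial in $L$. It also returns the roots in the form described in Theorem~\ref{T1}.
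\end{theorem}

The history of the problem starts in 1885, when Stieltjes \cite{Sti} identified the solutions of \eqref{BG} with minima of an electrostatic energy. Yang and Yang \cite{YY} introduced a convex functional for equations like \eqref{BX}; see also \cite{DE}. Minimising these functionals involves $M$ unknowns, so it takes time exponential in $L$. For large $M$ there are asymptotic results, for instance \cite{MS} for the magnet and \cite{BGK} for the chain, but they do not give a prescribed number of digits at a given $M$. Numerical solvers of Gaudin equations \cite{FESG,BPF} work with the eigenvalues as unknowns, in models where the number of roots is bounded by the total degeneracy of the levels.

Two more recent lines of work come closest. Heitman, Bremer and Rokhlin \cite{HBR} and Bremer \cite{Bre} use nonoscillatory phase functions to represent solutions of a \emph{given} differential equation, and to find their zeros, at a cost independent of the frequency. We take from them the idea of describing zeros by an inverse phase function. In our problem, however, the coefficients of the equation are the unknowns. Eisenmann \cite{Eis} computes an eigenvalue of a multiparameter matrix problem from its multi-index, with convergence proved locally, and globally for certain extreme eigenvalues. We know of no earlier algorithm for either model with a proved running time polynomial in $\log M$ and the number of sites.

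The proof has two parts. First we show that $t_a$ is a holomorphic function of the index $a$ away from a few places, which can be read off from the quantum numbers. The solution is therefore very close to a known linear space of small dimension. Then we replace the convex functional on that space by a short weighted sum of its own terms. Below, constants in $O(\cdot)$ are absolute for the magnet and depend only on $s$ for the chain.

\medskip

We begin with crude bounds. Both systems of Bethe equations have the form $\nabla E=0$, where
\begin{equation}\label{E}
E(t)=\sum_a\big(V(t_a)-\pi I_at_a\big)+\sum_{a<b}W(t_b-t_a).
\end{equation}
For the magnet, $V=-\sum_k\gamma_k\log|x-z_k|$, $W=-2\log x$ and $I_a=0$. For the chain, $V'=N\arctan(x/s)$ and $W'=\arctan x$.

Let $\Omega(\varepsilon)\subset\mathbb R^M$ be defined by $t_b-t_a\ge\varepsilon$ for $a<b$, together with one more condition on each $t_a$. For the magnet, $t_a$ must lie in its prescribed interval at distance at least $\varepsilon$ from the ends. For the chain, $|t_a|\le1/\varepsilon$. Let $t^0$ be the following reference configuration. For the magnet its points divide each $(z_{j-1},z_j)$ into $m_j+1$ equal parts, and for the chain $t^0_a=a$.

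\begin{lemma}\label{L1}
The solution $t$ exists and is unique. There is an integer constant $C$ such that $t,t^0\in\Omega(\sigma)$ for $\sigma=2^{-CL}$.
\end{lemma}

\begin{proof}
For the magnet, $E=-\sum c_i\log\Lambda_i$, where $c_i\in\{2,\gamma_0,\dots,\gamma_n\}$ and the $\Lambda_i$ are affine functions, positive on the chamber. So $E$ is strictly convex and infinite on the boundary. The equality $\nabla E(t)\cdot(t^0-t)=0$ reads
\[
\sum c_i\Lambda_i(t^0)/\Lambda_i(t)=\sum c_i.
\]
All terms are positive, whence $\Lambda_i(t)\ge2^{-O(L)}$.

For the chain, any $r$ of the quantum numbers satisfy
\begin{equation}\label{sumI}
\Big|\sum I_a\Big|\le\tfrac12r(M+N-r)-r .
\end{equation}
The slope of $E$ at infinity in a direction $v$ is
$\frac\pi2\big(N\sum|v_a|+\sum_{a<b}|v_a-v_b|\big)-\pi\sum I_av_a$.
Decomposing $v$ into level sets and using \eqref{sumI}, we see that this is at least $\pi\sum|v_a|$. So the strictly convex function $E$ has a unique critical point. Since $0<Z'\le M+N/s$, the roots are ordered and their gaps are at least $\pi/(M+N/s)$.

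Suppose that the $r$ largest roots exceed $Ns$, and that they exceed all the other roots by more than $M$. Adding their equations gives $\pi\sum I_a\ge\frac\pi2r(M+N-r)-2r$, contrary to \eqref{sumI}. Hence $t_M\le R_0:=Ns+M^2$, and by symmetry $t_1\ge-R_0$.
\end{proof}

The next two lemmas serve both models.

\begin{lemma}\label{L2}
Let $q$ be a rational function with real zeros and poles, positive and finite on $J=(\alpha,\beta)$. Suppose that in every interval $[x,\alpha]$ or $[\beta,x]$ the number $\nu(x)$ of zeros minus poles, counted with multiplicity, is $0$ or $\pm1$. Let $x_0\in J$ and $0<R\le\operatorname{dist}(x_0,\partial J)$. Then
\begin{align}
|q(u)/q(x_0)-1|&\le0.12&&(u\in\mathbb C,\ |u-x_0|\le R/20),\label{q1}\\
q(x)&\le\frac{2R\,q(x_0)}{R-|x-x_0|}&&(x\in\mathbb R,\ |x-x_0|<R).\label{q2}
\end{align}
\end{lemma}

\begin{proof}
For $\alpha<\Re u<\beta$ we have
\[
\frac{q'(u)}{q(u)}=\int_{-\infty}^\alpha\frac{\nu(x)\,dx}{(u-x)^2}-\int_\beta^\infty\frac{\nu(x)\,dx}{(u-x)^2},
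\qquad\text{so}\qquad
\Big|\frac{q'}{q}\Big|\le\frac1{\Re u-\alpha}+\frac1{\beta-\Re u}.
\]
Integrate from $x_0$. In the first case $|\log(q(u)/q(x_0))|\le2/19$. In the second, say for $x<x_0$, we get $q(x)/q(x_0)\le\frac{x_0-\alpha}{x-\alpha}\cdot\frac{\beta-x}{\beta-x_0}$, which implies \eqref{q2}.
\end{proof}

Call an index $a$ \emph{regular with radius $r$} if there are $\lambda>0$ and a function $\tau$, holomorphic on $|w-a|\le r$ and real on the real axis, such that
\begin{equation}\label{reg}
|\tau'(w)/\lambda-1|\le\tfrac14,\qquad \tau(b)=t_b\ \text{ for all integers $b$ in the disc}.
\end{equation}

\begin{lemma}\label{L3}
Let $F$ be holomorphic on $|u-t_a|\le r$ and real on the real axis, with $F(t_a)=0$ and $|F'/P-1|\le1/5$ for some $P>0$. Suppose that the roots in this disc are exactly the real points where $F\in\pi\mathbb Z$. Then $a$ is regular with any radius less than $4Pr/(5\pi)$.
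\end{lemma}

\begin{proof}
On the boundary circle $|F(u)-P(u-t_a)|\le Pr/5$. By Rouch\'e's theorem, $F$ takes each value of modulus less than $4Pr/5$ exactly once. Put $\tau(w)=F^{-1}(\pi(w-a))$ and $\lambda=\pi/P$. Since $F$ increases on the real axis, \eqref{reg} follows.
\end{proof}

The \emph{depth} of an element of an interval of integers is its distance from the nearer end. For the magnet, a \emph{run} is the set of indices of the roots in one interval $(z_{j-1},z_j)$. The radius in the following estimate does not depend on the sites or the weights.

\begin{proposition}\label{P1}
For the magnet, an index of depth $d\ge20n$ in its run is regular with radius $d/400$.
\end{proposition}

\begin{proof}
Call a site light if $\gamma_k\le2$ and heavy otherwise, and let $n_+$ be the number of heavy sites. Put
\[
\omega=\prod_{\rm light}|x-z_k|^{\gamma_k},\quad p=\frac{\omega'}\omega,\quad
\varphi=Q\prod_{\rm heavy}|x-z_k|^{\gamma_k/2},\quad G=\frac{\varphi'}\varphi .
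\]
Then $q=-(G'+G^2+pG)$ is rational and $(\omega\varphi')'+\omega q\varphi=0$. Near a root $t_b$ write $G=(x-t_b)^{-1}+g$. Equation \eqref{BG} says that $2g+p=0$ at $t_b$. So $q$ has no pole there, and
\begin{equation}\label{gap}
q(t_b)=\big(-3g'-p'+\tfrac14p^2\big)(t_b)>3\sum_{c\ne b}(t_b-t_c)^{-2}.
\end{equation}
(For the classical polynomials, identities of this kind are in \cite{ABC}.)

We locate the zeros of $q$ by a count of signs in the manner of Van Vleck \cite{VV}. At a light site $q$ has at most a simple pole. At a heavy site it has a double pole with the negative coefficient $\gamma_k(2-\gamma_k)/4$. At infinity $q=O(x^{-2})$. So over the denominator $\prod_{\rm light}(x-z_k)\prod_{\rm heavy}(x-z_k)^2$, its numerator has degree at most $n-1+n_+$.

The product $\omega\varphi\varphi'$ tends to zero at every site. Hence $\int\omega q\varphi^2=\int\omega\varphi'^2>0$ over each $(z_{j-1},z_j)$, and this interval contains a point $\xi_j$ with $q(\xi_j)>0$. If an inner site $z_j$ is light, the numerator has a zero in $(\xi_j,\xi_{j+1})$. If it is heavy, the numerator has a zero there on each side of $z_j$. A heavy end site gives one more zero, between that site and the nearest $\xi_j$. We have found $n-1+n_+$ zeros, so these are all the zeros and they are simple.

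It follows that the set where $q>0$ in $(z_{j-1},z_j)$ is a single interval $J=(\alpha,\beta)$. By \eqref{gap} it contains all the roots of the run. Moving away from $J$, an inner light site contributes a zero and a simple pole, and an inner heavy site contributes a zero, a double pole and a zero, in this order. An end site contributes either a simple pole, or a zero followed by a double pole. Thus Lemma~\ref{L2} applies.

Put $x_0=t_a$, $\eta=\sqrt{q(x_0)}$ and $R=\operatorname{dist}(x_0,\partial J)$. By reflection we may assume $R=x_0-\alpha$. For $a-d<b\le a$, \eqref{gap} and \eqref{q2} give
\[
\sqrt{t_b-\alpha}-\sqrt{t_{b-1}-\alpha}\ge\frac{t_b-t_{b-1}}{2\sqrt{t_b-\alpha}}\ge\sqrt{\frac3{8\eta^2R}} .
\]
Adding these $d$ inequalities, we obtain $\eta R\ge d/2$.

The function $\psi=\varphi\sqrt\omega$ satisfies $\psi''+U\psi=0$ with $U=q-p^2/4-p'/2$. On $|u-x_0|\le R/20$ all sites are at distance at least $0.95R$, and light weights are at most $2$. So there
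\[
|U-q|\le2(n+1)^2/R^2\le8(n+1)^2\eta^2/d^2\le0.08\,\eta^2 .
\]
In the variable $\zeta=\eta(u-x_0)$ the equation becomes $\psi''+\tilde U\psi=0$. By \eqref{q1}, $|\tilde U-1|\le1/5$ on $|\zeta|\le r:=\eta R/20$.

Let $\chi$ be the solution with $\chi(ir)=1$, $\chi'(ir)=i$. The function $v=\chi'/\chi-i$ satisfies $v'=1-\tilde U-2iv-v^2$. A segment from $ir$ to a point of the disc $|\zeta|\le r/2$ has direction $e^{i\vartheta}$ with $\sin\vartheta\le-\sqrt3/2$. Along it, the derivative of $|v|$ is at most $\frac15-\sqrt3|v|+|v|^2$, which is negative at $|v|=1/5$. Therefore $|v|\le1/5$ and $\chi\ne0$ on $|\zeta|\le r/2$. Put
\[
F(\zeta)=\int_0^\zeta\Big(1+\frac{v(w)-\overline{v(\bar w)}}{2i}\Big)dw,\qquad\text{so that}\quad|F'-1|\le\tfrac15 .
\]
On the real axis $F=\arg(\chi/\chi(0))$. The real solution $\Im(\chi/\chi(0))=|\chi/\chi(0)|\sin F$ vanishes at $0$, so it is a nonzero multiple of $\psi$. Now apply Lemma~\ref{L3} on $|u-x_0|\le R/40$ with $P=\eta$. It gives any radius less than $\eta R/(50\pi)$, and $\eta R/(50\pi)\ge d/(100\pi)>d/400$.
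\end{proof}

For the chain, the \emph{runs} are obtained by cutting $\{1,\dots,M\}$ at every jump of $I_a$ larger than one. We make one more cut after the index $a_*$, the integer in $[0,M]$ nearest to $M/2-\sum_aI_a/N$. All the cuts are easily computed from the holes.

\begin{proposition}\label{P2}
For the chain there is $K=O(L^4)$ such that an index of depth $d\ge K$ in its run is regular with radius $d/K$. The roots with indices in that disc have the same sign and modulus at least $1$.
\end{proposition}

\begin{proof}
Write $f^*(u)=\overline{f(\bar u)}$, and put $\Delta=(u+is)^N$ and $f=\Delta(u)Q(u+i)$. On the real axis $\arg f=\pi(M+N)/2-Z$. So the monic polynomial $\Re f=TQ/2$ vanishes at the roots and at the $N$ points $\theta_1<\dots<\theta_N$ where $Z/\pi$ equals a hole. Thus $T=2\prod(u-\theta_j)$, and \eqref{TQ} shows that $T=2u^N+O(u^{N-2})$. For $u>R_0$ we have $Z(u)\ge\pi(M+N)/2-(Ns+M)/(u-R_0)$, and symmetrically for $u<-R_0$. Hence $|\theta_j|\le2^{O(L)}$.

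Put $q=1-4\Delta\Delta^*/T^2$. Its numerator has degree at most $2N-2$, and $q\to-\infty$ at each $\theta_j$. Between $\theta_j$ and $\theta_{j+1}$ there is a point where $f$ is real. At that point $|T|=2|\Delta|\,|Q(u+i)/Q(u)|>2|\Delta|$, so $q>0$. Hence $q$ has exactly two simple zeros in each $(\theta_j,\theta_{j+1})$ and no others. Lemma~\ref{L2} applies to the interval between these two zeros, which we call a band.

Differentiating $TQ=2\Re f$ at $t_b$ gives
\begin{equation}\label{prod}
\frac1{1-q(t_b)}=Z'(t_b)^2\prod_{c\ne b}\Big(1+\frac1{(t_b-t_c)^2}\Big),\qquad Z'(t_b)>1 .
\end{equation}
So all the roots lie in bands, and $q(t_b)\ge1/(1+(t_b-t_c)^2)$ for $c\ne b$. The left side of \eqref{prod} is at most $2^{O(L^2)}$, so a unit interval contains $O(L^2)$ roots. Consequently an interval of length $l$ on which $0<q\le y^2$ contains
\begin{equation}\label{count}
O\big(L^2(1+yl)\big)
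\end{equation}
roots. Indeed, for $y\ge1/2$ we use the bound for unit intervals, and for $y<1/2$ the gaps are at least $1/(2y)$.

The sum of all equations \eqref{BX} is $N\sum\arctan(t_a/s)=\pi\sum I_a$. Here
\[
\arctan(t_a/s)=\tfrac\pi2\operatorname{sgn}t_a+O\Big(\frac1{1+|t_a|}\Big),\qquad\sum_a\frac1{1+|t_a|}=O(L^3).
\]
So the number of negative roots is $a_*+O(L^3)$.

Let $x_0=t_a$ lie in the band $(\alpha,\beta)$, and put $\eta=\sqrt{q(x_0)}<1$. Let $R$ be the distance from $x_0$ to the nearest of $\alpha,\beta,0$. At least $d-O(L^3)$ roots lie between $x_0$ and that point. Divide this segment dyadically towards its far end, into $O(L)$ parts, the last of length at most one. By \eqref{q2} and \eqref{count} it contains $O(L^3+L^2\eta R)$ roots. So for $d\ge CL^4$ with $C$ large,
\begin{equation}\label{etaR}
\eta R\ge c_0\,d/L^2
\end{equation}
with a constant $c_0>0$ independent of $C$. In particular, by increasing $C$ we can make $\eta R/L^2$ as large as the estimates below require.

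Put
\[
\kappa(u)=\frac{\Delta(u-i/2)\Delta^*(u+i/2)}{T(u-i/2)T(u+i/2)} .
\]
On $|u-x_0|\le R/20$ the points $0$ and $\theta_j$ are at distance at least $0.95R$. Comparing the quadratic factors one by one gives $4\kappa=(1-q)(1+O(N/R^2))$. By \eqref{q1}, $|1-q|\le1-0.88\eta^2$ on this disc. Hence
\begin{equation}\label{kap}
|4\kappa|\le1-\eta^2/2,\qquad|2\Delta/T|^2=|1-q|\,|\Delta/\Delta^*|\le1+O(N/R).
\end{equation}

Let $k=\lfloor R/(C_1L)\rfloor$, where the constant $C_1\ge40$ is fixed below, and let $|u-x_0|\le R/40$. A subscript $j$ on $Q,T,\Delta,\Delta^*$ denotes the value at $u+ij$. Define
\[
c_{k-1}=1,\qquad c_j=1-\frac{\kappa(u+ij+i/2)}{c_{j+1}}\quad(1\le j\le k-2),\qquad
\Pi=\prod_{j=1}^{k-1}\frac{\Delta_j}{T_jc_j}.
\]
As in Worpitzky's theorem on continued fractions, \eqref{kap} and induction give $|c_j|\ge\frac12(1+\eta/\sqrt2)$. So each factor of $\Pi$ is holomorphic, nonzero and at most $e^{-\eta/4}$ in modulus.

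Use \eqref{TQ} at $u+i(k-1),\dots,u+i$ to eliminate $Q_{k-1},\dots,Q_2$ in turn. The result is
\begin{equation}\label{elim}
Q_1=\frac{\Delta_1^*}{T_1c_1}\,Q_0+\Pi\,Q_k .
\end{equation}
Substitute this identity and its conjugate into \eqref{TQ}. For $Y(u)=\Delta(u)\Pi(u)Q(u+ik)$ we get
\[
Y+Y^*=\Big(1-\frac{\kappa(u+i/2)}{c_1}-\frac{\kappa(u-i/2)}{c_1^*}\Big)TQ .
\]
Both fractions have modulus less than $1/2$. So the roots near $x_0$ are exactly the real points where $\Re Y=0$.

Put $P=\sum_bk/((x_0-t_b)^2+k^2)$. Since $Q(x_0)=0$, \eqref{elim} gives
\[
\frac{(k-1)\eta}4\le-\log|\Pi(x_0)|=\int_1^k\sum_b\frac{y\,dy}{(x_0-t_b)^2+y^2}\le kP\log k .
\]
In particular $P\ge\eta/(8\log k)$, where $\log k=O(L)$. The function $-\log|\Pi|$ is positive and harmonic on $|u-x_0|\le R/40$. By Harnack's inequality, $|\Pi'/\Pi|=O(kP\log k/R)$ on the disc of half this radius. We fix $C_1$ so that this is at most $P/20$. By \eqref{etaR} we also have $|\Delta'/\Delta|=O(N/R)\le P/20$.

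On $|u-x_0|\le k/100$ the function $Y$ has no zeros. Let $F=\frac1{2i}\log(Y^*/Y)$, with a constant subtracted so that $F(x_0)=0$. Then $F'$ differs by at most $P/10$ from $\sum_bk/((u-t_b)^2+k^2)$, and every term of this sum is within $3\%$ of its value at $x_0$. So Lemma~\ref{L3} applies. By \eqref{etaR}, the radius it gives is at least a constant times $kP$, hence a constant times $\eta R/L^2$, hence a constant times $d/L^4$. The roots concerned lie within $R/2$ of $x_0$, and $|x_0|\ge R\ge2$. This proves the last assertion.
\end{proof}

We turn to the algorithm. To shorten the sums in \eqref{E} we use Carath\'eodory's theorem repeatedly, as in the recombination method of \cite{LL}.

\begin{lemma}\label{L4}
Let $X$ be an interval of integers, a product of two such intervals, or a translate of a lattice triangle $\{i,j\ge0,\ i+j<l\}$, with coordinates of size $O(M)$. In time polynomial in $L$ and $D$ one can find a subset of $X$ and positive rational weights on it such that, for every polynomial of degree at most $2D$, the weighted sum equals the sum over $X$.
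\end{lemma}

\begin{proof}
Such rules can be translated, multiplied and united. An interval of length $2l$ consists of two translates of an interval of length $l$. A triangle of side $2l$ consists of a square and two translates of a triangle of side $l$. Passing from $l$ to $l+1$ adds a point or a row. So $O(L)$ steps suffice.

After each step, discard nodes and adjust the weights until the vectors of monomials of degree at most $2D$ at the remaining nodes are linearly independent. This amounts to finding a vertex of a polyhedron, and it leaves $O(D^2)$ nodes. The weights are then the unique solution of an integer linear system with entries of $O(DL)$ bits, so their lengths do not accumulate.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
Let $D=C_2L$ with a large constant $C_2$. Take $K=400n$ for the magnet, and $K$ as in Proposition~\ref{P2} for the chain.

A \emph{$c$-partition} of an interval of integers is a partition into subintervals $A$, each of which is a single point or consists of points of depth at least $c|A|$. Repeated bisection gives one with $O(cL)$ parts, because only $O(c)$ intervals at each level violate the condition.

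Take a $10K$-partition of every run, and call its parts \emph{blocks}. Let $B$ be a block with more than one point and first element $a_B$. The propositions give a function $\tau_B$ satisfying \eqref{reg} on $|w-a_B|\le10|B|$. By Lemma~\ref{L1}, $\frac45\sigma\le\lambda\le2^{O(L)}$.

Take a $16$-partition of every block, and call its parts \emph{pieces}. Let $A\subset B$ be a piece with more than one point and first element $a_A$. For $|w-a_A|\le4|A|$ we have $|\tau_B(w)-t_{a_A}|\le5\lambda|A|$. The root $t_{a_A}$ is at least $12\lambda|A|$ away from the extreme roots of $B$. Therefore
\begin{equation}\label{strip}
t_{\min B}\le\Re\tau_B(w)\le t_{\max B}\qquad(|w-a_A|\le4|A|).
\end{equation}

Divide the pairs $a<b$ into \emph{cells} of two kinds. A cell of the first kind is a product $A\times A'$ of pieces from different blocks. A cell of the second kind is
\[
\{(a,a+h):\ a,a+h\in B,\ h\in H\},
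\]
where $B$ is a block and $H$ is a part of a $16$-partition of $\{1,\dots,|B|-1\}$. In the variables $(a,h)$ it is the union of a rectangle and a triangle. The number of pieces and cells is polynomial in $L$.

We claim that $t_a$ on each block, $V'(t_a)$ on each piece, and $W'(t_b-t_a)$ on each cell are within $2^{O(L)}4^{-D}$ of polynomials of degree at most $D$ in the indices. A function bounded by $2^{O(L)}$ on a polydisc is approximated with this accuracy by its Taylor polynomial on the polydisc four times smaller. So we need only bounded holomorphic extensions. A variable that ranges over a single point is kept fixed.

For $t_a$ the extension is $\tau_B$. The function $V'$ is holomorphic and bounded by $2^{O(L)}$ on the strip \eqref{strip}, by Lemma~\ref{L1} for the magnet and by Proposition~\ref{P2} for the chain. The function $W'$ has the same properties on $\Re x\ge\sigma/4$. On a cell of the first kind, \eqref{strip} shows that the extension of $t_b-t_a$ has real part at least $\sigma$. On a cell of the second kind, put $h_0=\min H$, and let $|w-a_B|\le4|B|$ and $|h-h_0|\le4|H|\le h_0/4$. Then
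\[
\tau_B(w+h)-\tau_B(w)=\lambda h_0(1+\epsilon_1)(1+\epsilon_2),\qquad|\epsilon_1|,|\epsilon_2|\le\tfrac14 ,
\]
and the real part is at least $\frac7{16}\lambda\ge\sigma/4$. The claim is proved.

Let $S\subset\mathbb R^M$ be the space of sequences that are polynomials of degree at most $D$ on each block. Its dimension is polynomial in $L$. It contains $t^0$, and by the claim it contains a point $\hat t$ with $\|\hat t-t\|_\infty\le2^{O(L)}4^{-D}\le\sigma/8$.

Apply Lemma~\ref{L4} to every piece and cell. This selects polynomially many indices and pairs, with weights $\rho_a$ and $\rho_{ab}$. Define the shortened functional
\[
\tilde E(y)=\sum\rho_a\big(V(y_a)-\pi I_ay_a\big)+\sum\rho_{ab}W(y_b-y_a).
\]
Let $\mathcal P(\varepsilon)\subset S$ be the polytope given by those inequalities of $\Omega(\varepsilon)$ that belong to selected indices and pairs. As in Strang's lemma for finite elements, it is enough to check that $\tilde E$ is strongly convex and nearly stationary at $\hat t$.

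On $\mathcal P(\sigma/4)$ we have $W''\ge0$ and $V''\ge\mu=2^{-O(L)}$ in all terms of $\tilde E$. For $\delta\in S$ the quadrature is exact on $\delta_a^2$. Hence
\begin{equation}\label{cvx}
\partial_\delta^2\tilde E\ge\mu\sum\rho_a\delta_a^2=\mu\|\delta\|_2^2 .
\end{equation}

Next compare $\partial_\delta\tilde E(t)$ with
\[
0=\partial_\delta E(t)=\sum_a\big(V'(t_a)-\pi I_a\big)\delta_a+\sum_{a<b}W'(t_b-t_a)(\delta_b-\delta_a).
\]
Replace $V'$ and $W'$ by the polynomials from the claim. Since $I_a$ is affine on each block, all summands become polynomials of degree at most $2D$, for which the full and weighted sums agree. The weights are positive and add up to at most $M^2$. So $|\partial_\delta\tilde E(t)|\le2^{O(L)}4^{-D}\|\delta\|_\infty$. On $\Omega(\sigma/2)$ the derivatives $V''$ and $W''$ are at most $2^{O(L)}$, and so also
\begin{equation}\label{cons}
|\partial_\delta\tilde E(\hat t)|\le2^{O(L)}4^{-D}\|\delta\|_2\qquad(\delta\in S).
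\end{equation}
By \eqref{cvx} and \eqref{cons}, every $y\in\mathcal P(\sigma/4)$ with $\tilde E(y)\le\tilde E(\hat t)+4^{-D}$ satisfies
\begin{equation}\label{fin}
\|y-t\|_\infty\le2^{O(L)}2^{-D}.
\end{equation}

Such a point $y$ is found by the ellipsoid method, in the following form \cite[Theorem 4.3.13]{GLS}. Suppose we are given a convex body with a membership oracle, an inscribed ball and a circumscribed ball, a convex function on the whole space with an approximate evaluation oracle, and $\varepsilon>0$. Then in polynomial time one finds a rational point within $\varepsilon$ of the body, at which the function exceeds by at most $\varepsilon$ its value at any point whose $\varepsilon$-ball lies in the body.

As coordinates on $S$ take the coefficients of $\binom{a-a_B}{j}$, $j\le\min(D,|B|-1)$, on each block. They are finite differences of the sequence, so their norm and $\|\cdot\|_\infty$ agree within a factor $2^{O(DL)}$. As the body take $\mathcal P(\sigma/2)$. It contains balls of radius $2^{-O(DL)}$ around $t^0$ and $\hat t$. It lies in a ball of radius $2^{O(DL)}$, because $\sum_ay_a^2=\sum\rho_ay_a^2\le2^{O(L)}$ on it. For the magnet, continue each logarithm linearly below the argument $\sigma/4$. Then $\tilde E$ is convex on all of $S$, and in both models it is a short sum of elementary functions that can be evaluated in polynomial time. With a small enough $\varepsilon=2^{-O(DL)}$ we obtain the required $y$. For large $C_2$, \eqref{fin} gives the assertion about the roots.

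The eigenvalues \eqref{eig} and the energy of the chain involve sums $\sum_a\phi(t_a)$ with $\phi=1/(z_k-x)$ or $\phi=2s/(x^2+s^2)$. These functions obey the same bounds on the strips \eqref{strip} as $V'$. So each sum is within $2^{O(L)}2^{-D}$ of the short sum $\sum\rho_a\phi(y_a)$.

Finally, by \eqref{TQ} the coefficients of $T$ are determined by the first $N$ terms of the expansion
\[
\log\frac{Q(u\pm i)}{Q(u)}=\sum_{r\ge1}\frac{u^{-r}}r\sum_a\big(t_a^r-(t_a\mp i)^r\big).
\]
With $y$ in place of $t$, the inner sums are sums of polynomials over blocks and are computed exactly. The passage from the roots to the coefficients of $T$ multiplies the error by at most $2^{O(L^2)}$. So it suffices to run the algorithm with $O(L^2)$ additional digits.
\end{proof}

Theorem~\ref{T1} allows exponentially large weights. This is what is needed to treat every separable system on a sphere, including the degenerate ones.

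\begin{corollary}
Take any orthogonal separable coordinate system on $S^n$ with rational parameters, and a separated spherical harmonic given by its quantum numbers. The eigenvalues of the commuting integrals on this harmonic can be computed in time polynomial in $n$, the length of the parameters, the number of digits and the logarithm of the degree.
\end{corollary}

\begin{proof}
By \cite{KM,Kuz}, such a system is described by a rooted tree whose leaves are the Cartesian variables $X_0,\dots,X_n$, with distinct real numbers attached to the children of each inner vertex. A leaf carries the generators $K^+=X^2/2$, $K^-=\partial^2/2$, $K^0=(X\partial+\frac12)/2$, and an inner vertex carries the sum of the generators of its children. The integrals are the Gaudin Hamiltonians of the inner vertices.

A harmonic is specified by a parity at each leaf and by numbers $m_j$ at each inner vertex. A leaf has $\gamma=1/2$ or $3/2$, according to its parity. An inner vertex has $\gamma$ equal to $2\sum m_j$ plus the sum of the $\gamma$ of its children. Apply Theorem~\ref{T1} at each of the at most $n$ inner vertices.
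\end{proof}

Komarov's proposal is wider than what is proved here. Our method needs real roots and a convex functional, so it says nothing about compact spins or the Kowalevski top. For the chain we also used homogeneity, to predict the index at which the roots change sign. The degree of the polynomial time bound is high, and we have not tried to reduce it or to implement the algorithm.

\renewcommand{\refname}{List of cited publications}
\end{document}
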